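\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bs}{B^{s}_{p,q}(\R^D)}
\newcommand{\dimH}{\dim_{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Traces of prevalent Besov functions]{Traces of prevalent Besov functions:\\ every direction and every smooth foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

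\begin{abstract}
Let $1\le d<D$, $0<p<\infty$, $0<q\le\infty$ and $s>0$. For $s>d/p$ and a direction fixed in advance, Aubry, Maman and Seuret computed the singularity spectrum of almost all $d$-dimensional traces of a prevalent function of $\Bs$. They conjectured that their formula holds in almost every direction. We prove that, on one prevalent set of functions, it holds in every direction, and even on almost every leaf of every smooth foliation. For Calder\'on--Zygmund exponents it extends to all $s>0$. For the H\"older exponent it holds exactly when $s>d/p$, or $s=d/p$ and $q\le\min(1,p)$. When $s>1$, the spectrum on $[s-d/p,s]$ persists for $C^s$ foliations and not for $C^r$ foliations with $r<s$, for which we find the optimal substitute.
\end{abstract}

\maketitle

\section{Introduction}

A function of several variables is often observed only along a line or a surface, and one would like to know which of its singularities survive in such an observation. For Besov functions the answer is known when the surfaces are parallel planes whose direction is chosen before the function. Here the function is chosen first. We show that the same answer is then valid in all directions, and for all smooth families of curved surfaces.

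\medskip

Throughout, $0<p<\infty$, $0<q\le\infty$, $s>0$, $1\le d<D$ and $d'=D-d$. Submanifolds of $\R^D$ are embedded, have dimension $d$, and carry the Hausdorff measure $\cH^d$. For $r>1$, \emph{of class $C^r$} means that the derivatives of order $k=\lceil r\rceil-1$ are locally H\"older of order $r-k$. A \emph{$C^r$ foliation} is the family of leaves $M_a=F^{-1}(a)$, $a\in F(U)$, of a $C^r$ submersion $F:U\to\R^{d'}$, where $U\subset\R^D$ is open and nonempty. ``Almost every leaf'' refers to Lebesgue measure in $a$.

Let $M$ be a submanifold, $x\in M$ and $0<u\le\infty$. Following Calder\'on and Zygmund \cite{CZ}, we define the \emph{$u$-exponent} $h^u_{f|M}(x)$ of the trace of $f$ on $M$ as the supremum of the $\alpha\in\R$ for which some polynomial $P$ on $\R^D$ satisfies
\begin{equation}\label{eq:def}
\|f-P\|_{L^u(M\cap B(x,\rho))}=O(\rho^{\alpha+d/u})\qquad(\rho\to0).
\end{equation}
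It is nonincreasing in $u$, and on a $C^\infty$ submanifold it is the usual exponent read in any chart. For $u=\infty$ it is the pointwise H\"older exponent, written $h_{f|M}(x)$. The \emph{spectrum} of the trace is the map
$$
h\longmapsto\dimH E^u_{f|M}(h),\qquad\text{where }E^u_{f|M}(h)=\{x\in M: h^u_{f|M}(x)=h\}
$$
and $\dimH\emptyset=-\infty$.

The meaning of ``almost all functions'' is supplied by prevalence \cite{Chr,HSY}.

\begin{definition}
A Borel subset $A$ of a complete metric vector space is \emph{shy} if some compactly supported Borel probability measure vanishes on all translates of $A$. A set is \emph{prevalent} if its complement is contained in a shy Borel set.
\end{definition}

Prevalent sets are dense and stable under countable intersection. For $s>D/p$, Jaffard \cite{J97} bounded the H\"older spectrum of every $f\in\Bs$ by $D+(h-s)p$. This bound is attained on $[s-D/p,s]$ by Baire typical functions \cite{J00} and by prevalent ones \cite{FJ}. See \cite{Fra} for $u$-exponents and \cite{JM} for the case $s=D/p$. Jaffard also showed that on almost all planes of a given direction, traces lose arbitrarily little Besov regularity \cite{J95}. The spectrum of these traces was found by Aubry, Maman and Seuret.

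\begin{theorem}[\cite{AMS}]\label{th:AMS}
Let $s>d/p$, and fix a $d$-dimensional linear subspace $V\subset\R^D$. For $f$ in a prevalent subset of $\Bs$ and almost every $a\in V^\perp$, the trace on $M=V+a$ satisfies, with $u=\infty$,
\begin{equation}\label{eq:spectrum}
\dimH E^u_{f|M}(h)=
\begin{cases}
d+(h-s)p&\text{if }s-d/p\le h\le s,\\
-\infty&\text{otherwise,}
\end{cases}
\end{equation}
and $E^u_{f|M}(s)$ has full measure in $M$.
\end{theorem}

The prevalent set depends on $V$, and it is conjectured in \cite{AMS} that a prevalent function satisfies the conclusion for almost every $V$. The proof also uses a hypothesis on the zeros of a periodized wavelet, which is checked numerically. Baire category versions are studied in \cite{Mam}. Recently, Rible and Seuret \cite{RS1} computed prevalent spectra of traces in inhomogeneous Besov spaces. Their direction is again fixed, and their wavelets satisfy another numerically verified hypothesis \cite{RS2}.

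\medskip

Let us call $u\in(0,\infty]$ \emph{admissible} (for the dimension $d$) if
$$
s-\frac dp+\frac du>0,\qquad\text{or if}\qquad u=\infty,\quad s=\frac dp,\quad q\le\min(1,p).
$$
The value $u=p$ is always admissible. Our main result is the following.

\begin{theorem}\label{th:main}
There is a prevalent $G_\delta$ set $\cF\subset\Bs$, and for each $f\in\cF$ a Borel function $W_f\ge0$ in $L^1(\R^D)$, with the following property. Let $1\le d<D$, let $u$ be admissible, and let $r>1$, $r\ge s$. Then, for \emph{every} $d$-dimensional $C^r$ submanifold $M$ on which $W_f$ is locally integrable:
\begin{enumerate}
\item $E^u_{f|M}(h)=\emptyset$ for $h<s-d/p$, and for every nonempty relatively open set $O\subset M$,
$$
\dimH\big(E^u_{f|M}(h)\cap O\big)=d+(h-s)p\qquad(s-d/p\le h\le s);
$$
\item $E^u_{f|M}(s)$ has full measure in $M$;
\item if $r\ge r_*:=\max\big(s,\,1+\frac dp,\,1+\frac d{sp}\big)$, then $E^u_{f|M}(h)=\emptyset$ for $h>s$.
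\end{enumerate}
\end{theorem}

By the coarea formula, an integrable function is locally integrable on almost every leaf of any foliation. This gives at once:

\begin{corollary}\label{cor:main}
Let $f\in\cF$. For every $d$, every $d$-dimensional subspace $V$ and almost every $a\in V^\perp$, the conclusions of Theorem \ref{th:AMS} hold for all admissible $u$. The same is true on almost every leaf of every $C^{r_*}$ foliation.
\end{corollary}

Some comments are in order.
\begin{itemize}
\item The corollary contains the conjecture of \cite{AMS} and shows that no direction is exceptional. The direction or the foliation may be chosen after $f$.
\item The set $\cF$ is a dense $G_\delta$, so the result also holds for Baire typical functions. No hypothesis on the zeros of a wavelet is needed.
\item The submanifolds left out by Theorem \ref{th:main} form an exceptional family in the sense of Fuglede \cite{Fug}, from whom we borrow this way of saying ``almost every surface''.
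\end{itemize}

The next three theorems concern optimality. The first shows that, for the H\"older exponent, the range of parameters cannot be enlarged.

\begin{theorem}\label{th:range}
Assume that $u=\infty$ is not admissible, that is, $s<d/p$, or $s=d/p$ and $q>\min(1,p)$. For $f$ in a prevalent $G_\delta$ subset of $\Bs$ and every $C^\infty$ foliation, the trace of $f$ on almost every leaf is essentially unbounded on each nonempty open subset of that leaf.
\end{theorem}

The second describes what happens when the leaves are less smooth than $C^s$. Let $\max(1,s-d/p)<r<s$ and $s-d/p+d/u>0$, and put
$$
t_r=d+(r-s)p,\qquad h_r=\frac d{t_r}\Big(r+\frac du\Big)-\frac du>s,
$$
$$
\sigma_r(h)=
\begin{cases}
d+(h-s)p&\text{if }s-d/p\le h\le r,\\[2pt]
t_r\,\dfrac{h+d/u}{r+d/u}&\text{if }r\le h\le h_r.
\end{cases}
$$

\begin{theorem}\label{th:rough}
Let $f\in\cF$, and let $r$ and $u$ be as above.
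\begin{enumerate}
\item On every $C^r$ submanifold $M$ on which $W_f$ is locally integrable, the spectrum equals $\sigma_r$ on $[s-d/p,r]$, and $\dimH\{h^u_{f|M}\le h\}\ge\sigma_r(h)$ for $r\le h\le h_r$.
\item There are $C^r$ foliations of $\R^D$, arbitrarily $C^r$-close to the foliation by the planes $\R^d\times\{a\}$, such that on almost every leaf the spectrum equals $\sigma_r$ on $[s-d/p,h_r]$ and the exponent equals $h_r$ almost everywhere.
\end{enumerate}
\end{theorem}

Thus for $s>1$, the class $C^s$ is the exact threshold for assertions (1) and (2) of Theorem \ref{th:main}. For $s\ge1+d/p$ one has $r_*=s$, and it is the exact threshold for the whole theorem. We do not determine the least regularity needed for (3) when $s<1+d/p$, and we do not treat $C^1$ leaves when $s\le1$.

The third theorem deals with the submanifolds that were left out.

\begin{theorem}\label{th:exc}
Let $s>D/p$ and $f\in\cF$.
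\begin{enumerate}
\item On every $C^\infty$ submanifold $M$, one has $h_{f|M}\le s$ everywhere, and $\dimH\{h_{f|M}\le h\}\ge d+(h-s)p$ for $s-d/p\le h\le s$.
\item For every $C^\infty$ foliation and every $h\in[s-D/p,s-d/p]$,
$$
\dimH\{a: E^\infty_{f|M_a}(h)\neq\emptyset\}=D+(h-s)p .
$$
\end{enumerate}
\end{theorem}

So for $s>D/p$ the null set of exceptional $a$ in Corollary \ref{cor:main} has full dimension $d'$, in every direction. Assertion (2) also quantifies the ``negative dimensions'' discussed in \cite{J95,AMS}: when $d+(h-s)p$ is negative, its absolute value is the codimension of the set of leaves on which the exponent $h$ occurs.

\medskip

The set $\cF$ is defined by a lower bound on finite differences of the wavelet partial sums of $f$ along polynomial curves. Such curves depend on finitely many parameters, so a random perturbation handles all of them at once. A deterministic argument then carries the bound from a Taylor approximation of $M$ to $M$ itself, with an error controlled by $W_f$. Several ingredients come from earlier work. The dyadic placement of large coefficients goes back to Jaffard's saturating functions \cite{J00}. Playing many independent constraints against few parameters is the mechanism of the probe spaces of \cite{FJ,AMS}. Random saturating series and the covering property of Lemma \ref{lem:cover} are taken from Esser and Jaffard \cite{EJ}.

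Section \ref{sec:prelim} collects the tools. In Section \ref{sec:main} we define $\cF$ and prove Theorem \ref{th:main}, admitting that $\cF$ is prevalent, which is shown in Section \ref{sec:prev}. Theorems \ref{th:rough} and \ref{th:exc} are proved in Section \ref{sec:opt}, and Theorem \ref{th:range} in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

The ball $B(x,\rho)$ is closed, $\cL^k$ is Lebesgue measure on $\R^k$, and $c,C$ are positive constants that may change from line to line. We use the parametrization
$$
H(t)=s-\frac{d-t}{p},\qquad 0\le t\le d .
$$

\subsection{Dimensions}

We need a density theorem \cite[Theorem 6.9]{Mat} and an elementary observation.

\begin{lemma}\label{lem:density}
If $\nu$ is a finite Borel measure on $\R^d$ and $0\le t\le d$, then $\sup_{\rho>0}\rho^{-t}\nu(B(z,\rho))<\infty$ for $\cH^t$-almost every $z$.
\end{lemma}

\begin{lemma}\label{lem:level}
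Let $h:M\to[-\infty,\infty]$, and let $G$ be strictly increasing on $[0,d]$, with $\cH^t(\{h<G(t)\})=0$ for all $t\in[0,d]$. Then $\dimH\{h\le G(t)\}\le t$. Moreover $\dimH\{h=G(t)\}=t$ for each $t$ such that $\cH^t(\{h\le G(t)\})>0$.
\end{lemma}

\begin{proof}
The first claim is trivial for $t=d$. For $t<d$ it follows from the inclusion $\{h\le G(t)\}\subset\{h<G(t')\}$, $t'>t$. Under the last hypothesis, $\cH^t(\{h=G(t)\})>0$.
\end{proof}

\subsection{Wavelets and traces}\label{sec:wav}

Let $\psi^0,\psi^1$ be a compactly supported Daubechies scaling function and wavelet \cite{Dau} of class $C^N$, where $N>s+1+D+2D/p$. The integer translates of $\psi^0$ sum to $1$. For $\lambda=(j,k,l)$, with $j\ge0$, $k\in\Z^D$ and $l\in\{0,1\}^D$, put
$$
\psi_\lambda(x)=\prod_{i=1}^D\psi^{l_i}(2^jx_i-k_i),\qquad x_\lambda=2^{-j}k .
$$
Let $\Lambda_j$ be the set of these indices of generation $j$, where $l=0$ is allowed only if $j=0$. Fix $\kappa\ge\sqrt D$ such that each $\psi_\lambda$ is supported in $B(x_\lambda,\kappa2^{-j})$.

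By \cite[Theorem 1.64]{Tri}, $\Bs$ consists of the series $f=\sum_\lambda c_\lambda\psi_\lambda$ for which the sequence
$$
\eps_j=\eps_j(f)=2^{j(s-D/p)}\Big(\sum_{\lambda\in\Lambda_j}|c_\lambda|^p\Big)^{1/p}
$$
belongs to $\ell^q$, and $\|(\eps_j)\|_{\ell^q}$ is an equivalent quasi-norm. Write $f_j=\sum_{\lambda\in\Lambda_j}c_\lambda\psi_\lambda$ and $S_Jf=\sum_{j<J}f_j$. Since the supports in one generation have bounded overlap,
\begin{equation}\label{eq:fj}
\|f_j\|_{L^p}\le C2^{-js}\eps_j,\qquad
\|f_j\|_\infty+2^{-j}\|\nabla f_j\|_\infty\le C2^{-j(s-D/p)}\eps_j .
\end{equation}
Hence $\sum_jf_j$ converges in $L^p$ and almost everywhere. We let $f(x)$ be its sum where it converges, and $0$ elsewhere. Traces are restrictions of this function, as in the computations of \cite{AMS}.

If $s>D(1/p-1)_+$, this function represents the distribution $f$, and if $s>D/p$ it is the continuous representative. In all cases it is independent of the wavelet basis up to a null set. Indeed, summation of the series is continuous from $B^{s/2}_{p,p}\supset B^s_{p,q}$ to $L^p$, and it is the identity on the dense subspace of Schwartz functions. In particular, two bases give the same trace, up to an $\cH^d$-null set, on almost every leaf of any foliation.

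\subsection{The function $W_f$}

For $f\in\Bs$, set
$$
w_j=\begin{cases}(\eps_j+2^{-j})^{-(p-1)_+}&\text{if }q\le\min(1,p),\\ (1+j)^{-2}&\text{otherwise,}\end{cases}
$$
$$
W_f=\sum_{j\ge0}w_j2^{jsp}\sum_{\lambda\in\Lambda_j}|c_\lambda|^p\,\mathbf 1_{B(x_\lambda,3\kappa2^{-j})}.
$$
In both cases $w_j\ge c(1+j)^{-2}$ and $\int W_f=C\sum_jw_j\eps_j^p<\infty$. The first choice of weights matters only when $s=d/p$. It ensures that, for nonnegative sequences,
\begin{equation}\label{eq:holder}
\sum_j y_j\le C\Big(\sum_jw_jy_j^p\Big)^{1/p}\qquad\text{if }q\le\min(1,p).
\end{equation}
This is the inclusion $\ell^p\subset\ell^1$ when $p\le1$, and H\"older's inequality when $p>1$.

Put $c^*_j(x)=\max\{|c_\lambda|:\lambda\in\Lambda_j,\ |x-x_\lambda|\le2\kappa2^{-j}\}$. The definitions give
\begin{gather}
|\partial^\beta f_j(y)|\le C2^{j|\beta|}c_j^*(x)\qquad(|y-x|\le2^{-j},\ |\beta|\le N),\label{eq:deriv}\\
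c^*_j(x)\le C(1+j)^{2/p}2^{-js}W_f(x)^{1/p}.\label{eq:point}
\end{gather}
So the wavelet series converges absolutely at each $x$ with $W_f(x)<\infty$. At such a point, \eqref{eq:deriv} and the mean value theorem yield
\begin{equation}\label{eq:compare}
|f(x)-S_Jf(y)|\le C\sum_{i\ge0}\min(1,2^{i-J})\,c_i^*(x)\qquad(|y-x|\le2^{-J}).
\end{equation}

\subsection{Localization}

Let $M$ be a submanifold on which $W_f$ is locally integrable. Near each of its points, after a permutation of the coordinates, $M$ is parametrized as a graph $\Phi(z)=(z,\varphi(z))$. By a \emph{chart} we mean such a map together with an open ball $\Omega\subset\R^d$, where $\Phi$ is defined near the closure of the concentric ball $3\Omega$. Countably many sets $\Phi(\Omega)$ cover $M$, and every nonempty open subset of $M$ contains one. In \eqref{eq:def}, with $x=\Phi(z)$, we may use the norm of $(f-P)\circ\Phi$ in $L^u(B(z,\rho))$.

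To a chart we attach the finite measure
$$
d\nu=\mathbf 1_{3\Omega}\,(W_f\circ\Phi)\,d\cL^d .
$$
Let $z\in2\Omega$, and let $\lambda$ realize the maximum $c_i^*(\Phi(z))$. Then $\Phi$ maps $B(z,c2^{-i})$ into $B(x_\lambda,3\kappa2^{-i})$, for a constant $c\le1$ depending on the chart. Integrating the corresponding terms of $W_f$, we get
\begin{equation}\label{eq:mass}
\sum_{i\ge j}w_i2^{i(sp-d)}c_i^*(\Phi(z))^p\le C\nu(B(z,2^{-j}))\qquad(z\in2\Omega,\ j\ge0).
\end{equation}

\subsection{Dyadic approximation}

Lower bounds for dimensions will come from the mass transference principle of Beresnevich and Velani \cite[Theorem 2]{BV}. We state it in local form, which follows by adding balls outside $\Omega$.

\begin{theorem}\label{th:MTP}
Let $\Omega\subset\R^k$ be an open ball and let $\rho_i\to0$. If $\limsup_iB(z_i,\rho_i)$ has full Lebesgue measure in $\Omega$, then for $0<t\le k$,
$$
\cH^t\big(\Omega\cap\limsup_iB(z_i,\rho_i^{k/t})\big)=\cH^t(\Omega).
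$$
\end{theorem}

For $0<t\le k$ and $j\ge1$, define a lattice and a locally finite measure on $\R^k$ by
$$
Z^k_j(t)=2^{-\lceil jt/k\rceil}\Z^k,\qquad
\theta_k=\sum_{i\ge1}i^{-2}2^{-ik}\sum_{z\in2^{-i}\Z^k}\delta_z .
$$
Each point of $Z^k_j(t)$ has $\theta_k$-mass at least $2^{-k}j^{-2}2^{-jt}$.

Consider the measures $\cL^D$, $\theta_k\otimes\cL^{D-k}$ and $\delta_z\otimes\theta_{D-k}$, for $1\le k<D$ and $z\in\Q^k$, and their images under permutations of the coordinates. Their restrictions to the balls $B(0,n)$, $n\ge1$, form a countable family of finite measures. Let $m$ be a finite measure obtained by summing this family with positive weights. For $x=(z,y)\in\R^d\times\R^{d'}$ in a bounded set, and in any order of the coordinates,
\begin{align}
m(B(x,2^{-j}))&\ge c\,2^{-jD},\label{eq:m1}\\
m(B(x,2^{-j}))&\ge c\,j^{-2}2^{-j(t+d')}&&\text{if }z\in Z^d_j(t),\label{eq:m2}\\
m(\{x\})&\ge c_z\,j^{-2}2^{-jt}&&\text{if }z\in\Q^d,\ y\in Z^{d'}_j(t).\label{eq:m3}
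\end{align}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{A covering property of the wavelets}

The following property is due to Esser and Jaffard \cite{EJ}. We include a short proof, valid in any dimension.

\begin{lemma}\label{lem:cover}
There are an integer $\ell\ge1$ and $c_0>0$ such that, for all $j\ge1$ and $x\in\R^D$, some $\lambda\in\Lambda_j\cup\dots\cup\Lambda_{j+\ell-1}$ satisfies $|\psi_\lambda(x)|\ge c_0$.
\end{lemma}

\begin{proof}
The function $\Theta(x)=\sum_{k\in\Z^D}\prod_i\psi^0(x_i-k_i)^2$ is continuous and periodic. It is positive because the translates of $\psi^0$ sum to $1$. Choose $\ell$ with $2^{\ell D}\min\Theta\ge2\max\Theta$. The orthogonal projections on the multiresolution spaces of levels $j$ and $j+\ell$ have continuous kernels. Their difference, evaluated on the diagonal, is
$$
\sum_{i=j}^{j+\ell-1}2^{iD}\sum_{\lambda\in\Lambda_i}\psi_\lambda(x)^2
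=2^{(j+\ell)D}\Theta(2^{j+\ell}x)-2^{jD}\Theta(2^jx)\ge2^{jD}\max\Theta .
$$
The left side has a bounded number of nonzero terms, and the lemma follows.
\end{proof}

\subsection{The prevalent set $\cF$}

Put $b=1+1/q+2D/p$ and
$$
\omega_j(x)=2^{-j(s-D/p)}\,m\big(B(x,j2^{-j})\big)^{1/p}.
$$
By \eqref{eq:m1}, $\omega_j\ge c2^{-js}$ on bounded sets.

Let $\Gamma_n$ be the compact set of polynomial curves $\gamma:\R\to\R^D$ of degree at most $n$, with coefficients of norm at most $n$, and with $|\gamma'(0)|\ge1$. For a function $G$ of one variable, let
$$
\cD_{n,j}G=\max_{0\le k<j}\Big|\sum_{i=0}^n(-1)^i\binom ni\,G\Big(5\kappa2^{-j}\big(k(n+1)+i\big)\Big)\Big| .
$$
This is the largest of $j$ differences of order $n$. They involve disjoint groups of the \emph{nodes} $5\kappa i2^{-j}$, $0\le i<(n+1)j$.

\begin{definition}
Let $\cU_{n,j}$ be the set of $f\in\Bs$ such that
$$
\cD_{n,j}(S_Jf\circ\gamma)>j^{-b-1}\omega_j(\gamma(0))\qquad\text{for all }\gamma\in\Gamma_n\text{ and }j+\ell\le J\le nj,
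$$
and let
$$
\cF=\bigcap_{L\ge1}\ \bigcup_{j\ge L}\ \bigcap_{n\le L}\cU_{n,j}.
$$
\end{definition}

\begin{theorem}\label{th:key}
The set $\cF$ is a prevalent $G_\delta$ subset of $\Bs$.
\end{theorem}

This is proved in Section \ref{sec:prev}. The rest of the present section is deterministic. For each $f\in\cF$ we fix an infinite set $\cJ\subset\N$ such that, for every $n$, we have $f\in\cU_{n,j}$ for all large $j\in\cJ$.

\subsection{Upper bound}

The first estimate is a version of Jaffard's bound \cite{J97}, and holds for every function. Here we allow $d=D$ and $M=\R^D$.

\begin{proposition}\label{prop:upper}
Let $f\in\Bs$, let $u$ be admissible, and let $W_f$ be locally integrable on a $C^1$ submanifold $M$. Then
$$
\cH^t\big(\{h^u_{f|M}<H(t)\}\big)=0\qquad\text{for all }t\in[0,d].
$$
If $u=\infty$, the trace of $f$ on $M$ is continuous.
\end{proposition}

\begin{proof}
As $p$ is admissible and the exponent is nonincreasing in $u$, we may assume $u\ge p$. We work in a chart. By Lemma \ref{lem:density}, it suffices to show that $h^u_{f|M}(x)\ge H(t)$ when $x=\Phi(z)$, $z\in\Omega$, and $\nu(B(z,\rho))\le C\rho^t$ for all $\rho>0$. Let $B_j=B(z,c2^{-j})$, with $c\le1$ so small that $B_j\subset2\Omega$ and $\Phi(B_j)\subset B(x,2^{-j})$ for all $j\ge0$.

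For $i\ge j$, \eqref{eq:point} and \eqref{eq:mass} give
$$
\|c_i^*\circ\Phi\|_{L^v(B_j)}\le C(1+i)^{2/p}\,2^{-i(s-d/p+d/v)}\,2^{-jt/p}
$$
for $v=p$ and $v=\infty$ respectively, and hence for $v=u$. If $s-d/p+d/u>0$, we sum the powers of order $\min(1,u)$ and obtain
\begin{equation}\label{eq:high}
\Big\|\sum_{i\ge j}f_i\circ\Phi\Big\|_{L^u(B_j)}\le C(1+j)^{2/p}\,2^{-j(H(t)+d/u)}.
\end{equation}
In the remaining admissible case, \eqref{eq:holder} and \eqref{eq:mass} give
\begin{equation}\label{eq:unif}
\sum_{i\ge j}c_i^*(\Phi(z'))\le C\nu(B(z',2^{-j}))^{1/p}\qquad(z'\in2\Omega),
\end{equation}
and \eqref{eq:high} follows again, since now $H(t)=t/p$.

Fix a non-integer $\alpha<H(t)$. By \eqref{eq:mass}, $c_i^*(x)\le C2^{-i\alpha}$ for all $i$. If $\alpha<0$, then \eqref{eq:deriv} gives $|S_jf|\le C2^{-j\alpha}$ on $B(x,2^{-j})$, and we take $P=0$. If $\alpha>0$, let $P_i$ be the Taylor polynomial of degree $k=\lfloor\alpha\rfloor$ of $f_i$ at $x$. By \eqref{eq:deriv} the series $P=\sum_iP_i$ converges, and on $B(x,2^{-j})$,
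$$
|S_jf-P|\le C\sum_{i<j}2^{-i\alpha}2^{(i-j)(k+1)}+C\sum_{i\ge j}2^{-i\alpha}2^{(i-j)k}\le C2^{-j\alpha}.
$$
Together with \eqref{eq:high}, this proves \eqref{eq:def}.

Finally, \eqref{eq:unif} also follows from \eqref{eq:mass} when $s>d/p$. Its right side tends to $0$ uniformly because $\nu$ is absolutely continuous. So when $\infty$ is admissible, the wavelet series converges locally uniformly on $M$.
\end{proof}

\subsection{From polynomial curves to submanifolds}

Until the end of this section, $f\in\cF$, $r>1$, and $(\Phi,\Omega)$ is a chart of a $C^r$ submanifold $M$ on which $W_f$ is locally integrable. The next lemma says that the trace oscillates near every lattice point around which $\nu$ is not too concentrated.

\begin{lemma}\label{lem:transfer}
Let $\eta>0$, $0<t\le d$ and $0\le t'\le t$, with
\begin{equation}\label{eq:cond}
H(t)<r,\qquad t-t'<p(r-1)\min(1,s).
\end{equation}
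For every large enough $j\in\cJ$, the following holds with $\delta=2^{-j}$. If $z_0\in\Omega\cap Z^d_j(t)$ satisfies
\begin{equation}\label{eq:good}
\nu(B(z_0,\rho))\le j\rho^{t'}\qquad\text{for all }\rho\ge\delta,
\end{equation}
then for every polynomial $P$ with $\|P\circ\Phi\|_{C^r(2\Omega)}\le j$,
$$
\cL^d\big(\{z\in B(z_0,j^2\delta):|(f-P)(\Phi(z))|\ge\delta^{H(t)+\eta}\}\big)\ge\delta^{d+\eta}.
$$
\end{lemma}

\begin{proof}
We write $X\lessapprox Y$ when $X\le j^CY$ for large $j$, uniformly in $z_0$ and $P$. By \eqref{eq:cond} we can choose $r'\in(1,r)$ and $\beta>0$ such that, with $\vartheta=(r'-1)\min(1,s)$,
\begin{equation}\label{eq:gain}
\min\big(r',\,H(t')+\vartheta\big)\ge H(t)+2\beta .
\end{equation}
Let $J=\lfloor r'j\rfloor$ and $B=B(z_0,j^2\delta)$. Let $T$ be the Taylor polynomial of $\Phi$ at $z_0$ of degree $\lceil r\rceil-1$. For large $j$ we have $B\subset2\Omega$ and
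\begin{equation}\label{eq:taylor}
|\Phi-T|\le C(j^2\delta)^r\le2^{-J}\quad\text{on }B.
\end{equation}

\emph{Step 1: $S_Jf\circ T$ is far from $P\circ\Phi$ on a large set.}
For $z\in B(z_0,\delta)$, consider the curve $\gamma(\tau)=T(z+\tau e_1)$, where $e_1=(1,0,\dots,0)$. The first $d$ components of $T$ form the identity map, so $|\gamma'(0)|\ge1$. Hence $\gamma\in\Gamma_n$ for an integer $n\ge r$ depending only on the chart. For large $j\in\cJ$ we have $f\in\cU_{n,j}$ and $j+\ell\le J\le nj$. Moreover $B(\gamma(0),j\delta)\supset B(\Phi(z_0),\delta)$, so $\omega_j(\gamma(0))\gtrapprox\delta^{H(t)}$ by \eqref{eq:m2}. Thus
$$
\cD_{n,j}(S_Jf\circ\gamma)\gtrapprox\delta^{H(t)}.
$$
Since $n\ge r$, the corresponding differences of $\tau\mapsto P(\Phi(z+\tau e_1))$ are at most $Cj\delta^r$, which is negligible because $H(t)<r$. Therefore, for a suitable constant $C_1$, one of the points $z+5\kappa i\delta e_1$, $0\le i<(n+1)j$, lies in
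$$
A=\{z'\in B:|S_Jf(T(z'))-P(\Phi(z'))|\ge j^{-C_1}\delta^{H(t)}\}.
$$
So $(n+1)j$ translates of $A$ cover $B(z_0,\delta)$, and $\cL^d(A)\gtrapprox\delta^d$.

\emph{Step 2: $S_Jf\circ T$ is close to $f\circ\Phi$ outside a smaller set.}
By \eqref{eq:good}, $\nu(B)\lessapprox\delta^{t'}$. By Markov's inequality, the set
$$
A'=\{z\in B:W_f(\Phi(z))>\delta^{t'-d-p\beta}\}
$$
satisfies $\cL^d(A')\lessapprox\delta^{d+p\beta}$. Let $z\in B\setminus A'$. By \eqref{eq:taylor}, we may apply \eqref{eq:compare} with $x=\Phi(z)$ and $y=T(z)$. We split the sum at $i=j$.

For $i\le j$, the ball $B(z,2^{-i})$ lies in $B(z_0,2j^22^{-i})$. So \eqref{eq:mass} and \eqref{eq:good} give $c_i^*(x)\lessapprox2^{-iH(t')}$, and
$$
\sum_{i\le j}2^{i-J}c_i^*(x)\lessapprox\delta^{r'}+\delta^{H(t')+r'-1}.
$$
For $i>j$ we use \eqref{eq:point}:
$$
\sum_{i>j}\min(1,2^{i-J})\,c_i^*(x)\lessapprox\big(2^{j-J-js}+2^{-Js}\big)W_f(x)^{1/p}
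\lessapprox\delta^{H(t')+\vartheta-\beta}.
$$
By \eqref{eq:gain}, $|f\circ\Phi-S_Jf\circ T|\lessapprox\delta^{H(t)+\beta}$ on $B\setminus A'$.

Combining the two steps, $|(f-P)\circ\Phi|\gtrapprox\delta^{H(t)}$ on $A\setminus A'$, and $\cL^d(A\setminus A')\gtrapprox\delta^d$. This proves the lemma.
\end{proof}

\subsection{Lower bound}

We treat all $r>\max(1,s-d/p)$ together, in preparation for Theorem \ref{th:rough}. Let $t_r=\min(d,\,d+(r-s)p)\in(0,d]$, and
$$
H_r(\tau)=\begin{cases}H(\tau)&\text{if }0\le\tau\le t_r,\\[2pt]
\dfrac{\tau}{t_r}\Big(r+\dfrac du\Big)-\dfrac du&\text{if }t_r<\tau\le d.\end{cases}
$$
If $r\ge s$, then $H_r=H$. If $r<s$, then $H_r$ is the inverse function of $\sigma_r$.

\begin{proposition}\label{prop:lower}
Let $0<u\le\infty$ and $0\le\tau\le d$. The set
$$
Y_\tau=\{z\in\Omega:h^u_{f|M}(\Phi(z))\le H_r(\tau)\}
$$
satisfies $\cH^\tau(Y_\tau)>0$. Moreover $Y_d$ has full measure in $\Omega$, and $Y_d=\Omega$ if $r\ge r_*$.
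\end{proposition}

\begin{proof}
Let $t=\min(\tau,t_r)$, and choose $t_n\in(0,t_r)$ with $t_n\to t$. Then $H(t_n)<r$, so Lemma \ref{lem:transfer} applies with both parameters equal to $t_n$ and with $\eta=1/n$. Choose an increasing sequence $j_n\in\cJ$ for which its conclusion holds, and such that $j_nt_n\to\infty$. Put
$$
\delta_n=2^{-j_n},\qquad R_n=\sqrt d\;2^{-\lceil j_nt_n/d\rceil},
$$
so that $R_n\to0$ and $R_n^d$ is comparable to $\delta_n^{t_n}$. Let $Z_n$ be the finite set of points of $\Omega\cap Z^d_{j_n}(t_n)$ that satisfy \eqref{eq:good} with $j=j_n$ and $t'=t_n$. By the lemma, for each polynomial $P$ and all large $n$,
\begin{equation}\label{eq:osc}
\|(f-P)\circ\Phi\|_{L^u(B(z_0,j_n^2\delta_n))}\ge\delta_n^{H(t)+d/u+o(1)}\qquad\text{uniformly in }z_0\in Z_n .
\end{equation}

We claim that for almost every $z\in\Omega$,
\begin{equation}\label{eq:near}
\operatorname{dist}(z,Z_n)\le R_n\qquad\text{for all large }n.
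\end{equation}
By Lemma \ref{lem:density} we may assume that $\nu(B(z,\rho))\le C_z\rho^d$ for all $\rho$. Let $z_0\in Z^d_{j_n}(t_n)$ be within distance $R_n$ of $z$. For $\delta_n\le\rho\le1$,
$$
\nu(B(z_0,\rho))\le C_z(\rho+R_n)^d\le C'_z(\rho^d+\delta_n^{t_n})\le2C_z'\rho^{t_n}.
$$
For $\rho>1$ we use the finiteness of $\nu$. So $z_0\in Z_n$ for large $n$, which proves \eqref{eq:near}.

Suppose that $\tau>0$, and let
$$
X=\Omega\cap\limsup_n\bigcup_{z_0\in Z_n}B(z_0,R_n^{d/\tau}).
$$
By \eqref{eq:near} and Theorem \ref{th:MTP}, $\cH^\tau(X)=\cH^\tau(\Omega)$. Put
$$
\rho_n=R_n^{d/\tau}+j_n^2\delta_n=\delta_n^{t/\tau+o(1)}.
$$
If $z\in X$, then $B(z,\rho_n)$ contains one of the balls of \eqref{eq:osc} for infinitely many $n$. Hence \eqref{eq:def} can hold at $\Phi(z)$ only if
$$
\frac t\tau\Big(\alpha+\frac du\Big)\le H(t)+\frac du,
$$
that is, only if $\alpha\le H_r(\tau)$. So $X\subset Y_\tau$. In particular $Y_d$ has full measure.

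Suppose that $\tau=0$. By \eqref{eq:near}, each set $\bigcup_{n\ge L}Z_n$ is dense in $\Omega$. By Baire's theorem, some $z\in\Omega$ satisfies $\operatorname{dist}(z,Z_n)<\delta_n$ infinitely often. The same argument, with $\rho_n=2j_n^2\delta_n$, shows that $z\in Y_0$.

Finally let $r\ge r_*$ and $\tau=d$. Then $t_n<d\le p(r-1)\min(1,s)$, so the whole construction can be made with $t'=0$. For large $n$, condition \eqref{eq:good} is then automatic and $Z_n=\Omega\cap Z^d_{j_n}(t_n)$. Thus \eqref{eq:near} holds at every $z\in\Omega$, and $X=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Here $r\ge s$, so $H_r=H$. Proposition \ref{prop:upper} with $t=0$ excludes exponents below $s-d/p$. In any chart, Propositions \ref{prop:upper} and \ref{prop:lower} and Lemma \ref{lem:level} show that the level set of $H(t)$ has dimension $t$ for every $t\in[0,d]$. This is (1). The same propositions, at dimension $d$, give (2). Assertion (3) is the equality $Y_d=\Omega$.
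\end{proof}

\section{Proof of Theorem \ref{th:key}: prevalence of $\cF$}\label{sec:prev}

\subsection{Measurability}

Let $f\in\cU_{n,j}$. The function $\omega_j$ is upper semicontinuous, since it is defined with closed balls. So for each of the finitely many relevant $J$, the function
$$
\gamma\longmapsto\cD_{n,j}(S_Jf\circ\gamma)-j^{-b-1}\omega_j(\gamma(0))
$$
is positive and lower semicontinuous on the compact set $\Gamma_n$, and has a positive minimum. By \eqref{eq:fj}, $S_J$ is continuous from $\Bs$ to $L^\infty$. Hence $\cU_{n,j}$ is open and $\cF$ is a $G_\delta$. This includes the nonseparable case $q=\infty$.

\subsection{The probe}

For $i\ge1$ and $\lambda\in\Lambda_i$, let
$$
e_\lambda=i^{-b}\,2^{-i(s-D/p)}\,m\big(B(x_\lambda,i^22^{-i})\big)^{1/p},
\qquad\text{and set}\qquad g_\xi=\sum_{i\ge1}\sum_{\lambda\in\Lambda_i}\xi_\lambda e_\lambda\psi_\lambda,
$$
where the $\xi_\lambda$ are independent and uniform on $[-1,1]$. A point belongs to at most $Ci^{2D}$ of the balls of generation $i$. Since $m$ is finite,
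$$
2^{i(s-D/p)}\Big(\sum_{\lambda\in\Lambda_i}e_\lambda^p\Big)^{1/p}\le Ci^{2D/p-b}=Ci^{-1-1/q}.
$$
This sequence is in $\ell^q$ and tends to $0$. So the series defining $g_\xi$ converges in $\Bs$, uniformly in $\xi$. The map $\xi\mapsto g_\xi$ is therefore continuous for the product topology, and the law of $g_\xi$ is a compactly supported Borel probability measure.

\subsection{Shyness of the complement of $\cF$}

\begin{proposition}\label{prop:proba}
For every $f\in\Bs$ and $n\ge1$, there is a constant $C$ such that $\mathbb P(f+g_\xi\notin\cU_{n,j})\le(C/j)^j$ for all large $j$.
\end{proposition}

\begin{proof}
Define $\widetilde\omega_j$ like $\omega_j$, with radius $2j2^{-j}$. We first fix $\gamma\in\Gamma_n$ and $j+\ell\le J\le nj$. Below, $j$ is large independently of $\gamma$ and $J$.

On the interval containing the nodes we have $|\gamma'-\gamma'(0)|\le1/2$. So the images under $\gamma$ of two distinct nodes are more than $2\kappa2^{-j}$ apart, and a wavelet of generation at least $j$ is nonzero at no more than one of them. For $0\le k<j$, Lemma \ref{lem:cover} provides an index $\lambda_k$, of generation $i_k\in[j,j+\ell)$, such that $|\psi_{\lambda_k}|\ge c_0$ at the image of the first node of the $k$-th group. These indices are distinct. Since $|x_{\lambda_k}-\gamma(0)|\le Cj2^{-j}$, the ball $B(x_{\lambda_k},i_k^22^{-i_k})$ contains $B(\gamma(0),2j2^{-j})$. Hence
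$$
e_{\lambda_k}\ge c\,j^{-b}\,\widetilde\omega_j(\gamma(0)).
$$
Condition on all variables other than the $\xi_{\lambda_k}$. The $k$-th difference of $S_J(f+g_\xi)\circ\gamma$ then has the form $\alpha_k+\beta_k\xi_{\lambda_k}$, with constants $\alpha_k,\beta_k$ such that $|\beta_k|\ge c_0e_{\lambda_k}$. By independence,
\begin{equation}\label{eq:one}
\mathbb P\Big(\cD_{n,j}\big(S_J(f+g_\xi)\circ\gamma\big)\le2j^{-b-1}\widetilde\omega_j(\gamma(0))\Big)\le(C/j)^j .
\end{equation}

Now let $A=n(1+D/p)+s+1$. Choose a subset of $\Gamma_n$ which is $2^{-Aj}$-dense in the space of coefficients and has at most $2^{Cj}$ elements. Outside an event of probability at most $nj\,2^{Cj}(C/j)^j$, none of the events in \eqref{eq:one} occurs for a curve of this net and $j+\ell\le J\le nj$. Assume that we are outside this event.

Let $\gamma\in\Gamma_n$, and let $\widetilde\gamma$ be a nearest curve of the net. Then $\widetilde\omega_j(\widetilde\gamma(0))\ge\omega_j(\gamma(0))$. By \eqref{eq:fj}, $\|\nabla S_J(f+g_\xi)\|_\infty\le C2^{nj(1+D/p)}$, uniformly in $\xi$. Hence
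$$
\cD_{n,j}\big(S_J(f+g_\xi)\circ\gamma\big)\ge2j^{-b-1}\omega_j(\gamma(0))-C2^{-j(s+1)}>j^{-b-1}\omega_j(\gamma(0)),
$$
because $\omega_j(\gamma(0))\ge c2^{-js}$. So $f+g_\xi\in\cU_{n,j}$.
\end{proof}

Fix $f\in\Bs$. By the Borel--Cantelli lemma, almost surely, for every $n$ we have $f+g_\xi\in\cU_{n,j}$ for all large $j$. In particular $f+g_\xi\in\cF$ almost surely. The law of $g_\xi$ thus vanishes on every translate of the complement of $\cF$, and Theorem \ref{th:key} is proved.

\section{Optimality: proofs of Theorems \ref{th:rough} and \ref{th:exc}}\label{sec:opt}

\subsection{Foliations of class $C^r$ with $r<s$}

Assertion (1) of Theorem \ref{th:rough} follows from Propositions \ref{prop:upper} and \ref{prop:lower} and Lemma \ref{lem:level}. For (2), we bend the leaves so that they absorb the $C^r$ part of $f$.

Let $p_0=t_r/(r+d/u)$. The condition $s-d/p+d/u>0$ says that $p_0<p$. We have
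\begin{equation}\label{eq:p0}
h_r=r+\frac{(s-r)p}{p_0}>s,\qquad H_r(\tau)=h_r-\frac{d-\tau}{p_0}\quad(t_r\le\tau\le d).
\end{equation}
Expand $f$ in a second wavelet basis, of regularity greater than $h_r+1+D+2D/p_0$. By \S\ref{sec:wav}, this does not affect the exponents on almost every leaf of any foliation. In this basis write $f=f^\flat+f^\sharp$, where $f^\flat$ collects the terms with $|c_\lambda|\le(1+j)^{-2}2^{-jr}$. The $j$-th generation of $f^\flat$ has $C^r$ norm at most $C(1+j)^{-2}$, so $f^\flat$ has finite $C^r$ norm on $\R^D$. For every small $\eta>0$, the map
$$
F(x)=\big(x_{d+1},\dots,x_{D-1},\,x_D+\eta f^\flat(x)\big)
$$
is thus a $C^r$ submersion. On the leaf $M_a$, the function $f^\flat$ coincides with the polynomial $(a_{d'}-x_D)/\eta$. So $f$ and $f^\sharp$ have the same exponents on $M_a$.

For $p_0<\tilde p<p$, the coefficients $c^\sharp_\lambda$ of $f^\sharp$ satisfy
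$$
\sum_{\lambda\in\Lambda_j}|c^\sharp_\lambda|^{\tilde p}
\le\big((1+j)^22^{jr}\big)^{p-\tilde p}\sum_{\lambda\in\Lambda_j}|c_\lambda|^p
\le C(1+j)^{2p}\,2^{j(D-(s-r)p-r\tilde p)}.
$$
Hence $f^\sharp\in B^{\tilde s}_{\tilde p,\infty}(\R^D)$ whenever $0<\tilde s<r+(s-r)p/\tilde p$. As $\tilde s$ tends to this bound,
$$
\tilde s-\frac d{\tilde p}+\frac du\longrightarrow r+\frac du-\frac{t_r}{\tilde p}>0 .
$$
So there is a sequence of such pairs $(\tilde s,\tilde p)$, converging to $(h_r,p_0)$, for each of which $u$ is admissible. Apply Proposition \ref{prop:upper} to $f^\sharp$ with each of these pairs, and to $f$ with $(s,p)$. By the coarea formula and \eqref{eq:p0}, almost every leaf satisfies
$$
\cH^\tau\big(\{h^u_{f|M_a}<H_r(\tau)\}\big)=0\qquad\text{for all }\tau\in[0,d].
$$
Proposition \ref{prop:lower} and Lemma \ref{lem:level} now give $\dimH E^u_{f|M_a}(H_r(\tau))=\tau$ for all $\tau\in[0,d]$. They also show that the exponent equals $H_r(d)=h_r$ almost everywhere on $M_a$. This proves Theorem \ref{th:rough}.

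\subsection{Exceptional leaves}

Let $s>D/p$ and $f\in\cF$. Uniform H\"older continuity now replaces the control by $W_f$.

\begin{lemma}\label{lem:all}
For every $C^\infty$ submanifold $M$ and every $x\in M$,
$$
h_{f|M}(x)\le\liminf_{j\in\cJ,\ j\to\infty}\frac{\log\omega_j(x)}{\log2^{-j}} .
$$
\end{lemma}

\begin{proof}
Fix $0<\beta<\min(1,s-D/p)$. By \eqref{eq:fj}, $f$ is $\beta$-H\"older and $\|f-S_Jf\|_\infty\le C2^{-J\beta}$. Let $\zeta$ be a smooth curve in $M$ with unit speed and $\zeta(0)=x$. Let $\gamma$ be its Taylor polynomial at $0$ of a degree $n_0>(s+1)/\beta$, and choose $n\ge n_0$ with $\gamma\in\Gamma_n$. With $J=nj$ and $j$ large,
$$
|f\circ\zeta-S_Jf\circ\gamma|\le2^{-j(s+1)}\quad\text{on }[0,j^22^{-j}].
$$
Also $\cD_{n,j}(P\circ\zeta)=O(2^{-nj})$ for any polynomial $P$. Both quantities are negligible compared with $j^{-b-1}\omega_j(x)$. For large $j\in\cJ$ we have $f\in\cU_{n,j}$, and therefore
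$$
\sup_{M\cap B(x,j^22^{-j})}|f-P|\ge2^{-n-1}j^{-b-1}\omega_j(x).
$$
The lemma follows, since $f$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exc}]
For $0<t\le k$, let
$$
X^k_t=\{z\in\R^k:\operatorname{dist}(z,Z^k_j(t))\le j2^{-j-1}\text{ for infinitely many }j\in\cJ\},
$$
and let $X_0^k$ be the set of dyadic points, which are the atoms of $\theta_k$. Each $X^k_t$ has positive $\cH^t$ measure in every ball. For $t>0$ this follows from Theorem \ref{th:MTP}, applied to the balls of radius $\sqrt k\,2^{-\lceil jt/k\rceil}$ centered on $Z_j^k(t)$, $j\in\cJ$.

By Lemma \ref{lem:all} and \eqref{eq:m1}, $h_{f|M}\le s$ everywhere. Write $M$ locally as a graph $\Phi$. If $z\in X^d_t$, then \eqref{eq:m2} (or, for $t=0$, the atom at $z$) gives $\omega_j(\Phi(z))\ge cj^{-2/p}2^{-jH(t)}$ for infinitely many $j\in\cJ$. So $h_{f|M}(\Phi(z))\le H(t)$, and (1) follows.

For (2), put $t=D+(h-s)p\in[0,d']$, and let $h_f$ be the H\"older exponent of $f$ on $\R^D$. Clearly $h_f\le h_{f|M}$ on every $M$. Proposition \ref{prop:upper} for $M=\R^D$, together with Lemma \ref{lem:level}, gives
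$$
\cH^t(\{h_f<h\})=0,\qquad\dimH\{h_f\le h\}\le t .
$$
The set of parameters $a$ in (2) lies in $F(\{h_f\le h\}\cap U)$, so it has dimension at most $t$.

Conversely, after permuting the coordinates, there are $z\in\Q^d$ and a ball $O\subset\R^{d'}$ such that $y\mapsto F(z,y)$ is bi-Lipschitz on $O$. Let $y\in X^{d'}_t\cap O$, $x=(z,y)$ and $a=F(x)$. Lemma \ref{lem:all} and \eqref{eq:m3} (or the atom at $x$ if $t=0$) give
$$
h_{f|M_a}(x)\le s-D/p+t/p=h .
$$
For $\cH^t$-almost all these $y$ we also have $h_f(x)\ge h$, and then $h_{f|M_a}(x)=h$. The corresponding values of $a$ form a set of positive $\cH^t$ measure.
\end{proof}

\appendix

\section{Proof of Theorem \ref{th:range}}\label{app}

If $s<d/p$, apply Theorem \ref{th:main} with $u=p$. On almost every leaf, the points with negative $p$-exponent are dense, and the trace is essentially unbounded near each of them.

From now on $s=d/p$ and $q>\min(1,p)$. This is the range in which the borderline trace theorem on planes of codimension $d$ fails \cite{FrJ}. We show that the partial sums of a prevalent function diverge on such planes, and that this is incompatible with bounded traces on transverse leaves.

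\subsection{Divergence on a transversal}

For $z\in\Q^d$ and a unit cube $Q\subset\R^{d'}$ with integer vertices, consider the $G_\delta$ set
$$
\cG_{z,Q}=\Big\{f\in\Bs:\liminf_{J\to\infty}\int_Q\frac{dy}{1+|S_Jf(z,y)|}=0\Big\}.
$$

\begin{lemma}
The set $\cG_{z,Q}$ is prevalent.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cover} in dimension $d$, there are wavelets $\chi_n$ on $\R^d$, of strictly increasing generations $j_n\ge n$, with $|\chi_n(z)|\ge c_0$. If $q>1$, let $A_n=1/n$ and $Q_n=Q$. Otherwise $q>p$. In that case let $A_n=1$ and, for each $v\ge0$, let the $Q_n$ with $2^v\le n<2^{v+1}$ be parallel slabs of width $2^{-v}$ that partition $Q$. In both cases $\sum_nA_n\mathbf 1_{Q_n}=\infty$ on $Q$. Define
$$
g(z',y)=\sum_{n\ge1}A_n\frac{\chi_n(z')}{\chi_n(z)}\sum_{k\in\Z^{d'}\cap2^{j_n}Q_n}\ \prod_{i=1}^{d'}\psi^0(2^{j_n}y_i-k_i).
$$
This is a wavelet series on $\R^D$. Since $sp=d$, it satisfies $\eps_{j_n}(g)\le CA_n\cL^{d'}(Q_n)^{1/p}$. This bound is $O(1/n)$ in the first case and $O(n^{-1/p})$ in the second, so $g\in\Bs$.

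The inner sum equals $\mathbf 1_{Q_n}(y)$ outside a set of measure $O(2^{-j_n})$. By the Borel--Cantelli lemma, $S_Jg(z,y)\to\infty$ for almost every $y\in Q$. For any $f\in\Bs$, dominated convergence then gives
$$
\int_Q\int_0^1\frac{d\beta\,dy}{1+|S_Jf(z,y)+\beta S_Jg(z,y)|}\longrightarrow0 .
$$
By Fatou's lemma, $f+\beta g\in\cG_{z,Q}$ for almost every $\beta\in[0,1]$. So Lebesgue measure on the segment from $0$ to $g$ witnesses the prevalence of $\cG_{z,Q}$.
\end{proof}

Let $\cG$ be the intersection of the sets $\cG_{z,Q}$ over all $z$, all $Q$ and all orders of the coordinates. It is a prevalent $G_\delta$.

\subsection{Unboundedness of the traces}

Let $f\in\cG$, and consider a smooth foliation given by $F:U\to\R^{d'}$. The topology of $U$ has a countable basis of boxes $\Psi^{-1}(O_1\times O_2)$ on which, in a suitable order of the coordinates, $\Psi(z,y)=(z,F(z,y))$ is bi-Lipschitz. If the conclusion of Theorem \ref{th:range} fails, there are such a box, a constant $L$ and a set $A\subset O_2$ of positive measure such that $|f\circ\Psi^{-1}|\le L$ almost everywhere on $O_1\times A$.

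Fix $z\in O_1\cap\Q^d$, and put
$$
\Sigma_J=B(z,2^{-J})\times\R^{d'},\qquad G_J=\sum_{i\ge0}\min(1,2^{i-J})\,c_i^*.
$$
Since $sp=d$,
$$
\int_{\Sigma_J}(c_i^*)^p\le C\min(2^{-i},2^{-J})^d\,2^{-id'}\sum_{\lambda\in\Lambda_i}|c_\lambda|^p=C\min(2^{-i},2^{-J})^d\,\eps_i^p .
$$
So the $i$-th term of $G_J$ has norm at most $C2^{-Jd/p}2^{-|i-J|\min(1,s)}$ in $L^p(\Sigma_J)$. Summing, we get $2^{Jd}\int_{\Sigma_J}G_J^p\le C$.

By \eqref{eq:compare}, for large $J$ and almost every $(z',a)\in B(z,c2^{-J})\times A$,
$$
|S_Jf(\Psi^{-1}(z,a))|\le L+CG_J(\Psi^{-1}(z',a)).
$$
We take $p$-th powers, average in $z'$ and integrate in $a$. This shows that $\int_E|S_Jf(z,y)|^p\,dy$ is bounded in $J$, where $E$ is the set of positive measure defined by $\{z\}\times E=\Psi^{-1}(\{z\}\times A)$. Choose a cube $Q$ that meets $E$ in positive measure. Since $f\in\cG_{z,Q}$, a subsequence of $|S_Jf(z,\cdot)|$ tends to infinity in measure on $Q$. This contradiction completes the proof. \qed

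\end{document}
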